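\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Measure preserving homeomorphisms of Hilbert cube manifolds]{On the measure preserving homeomorphisms of Hilbert cube manifolds}
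\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact connected Hilbert cube manifold, let $G=\Homeo(M)$, and let $L\le G$ be the stabilizer of a full nonatomic measure. In 1977, Ferry and Toru\'nczyk proved that $G$ is an $\ell_2$-manifold. We prove that $L$ is an $\ell_2$-manifold too, and that the pair $(G,L)$ is homeomorphic to $(L\times\ell_2,L\times\{0\})$. In particular, the homeomorphisms of the Hilbert cube which preserve Lebesgue measure form a space homeomorphic to $\ell_2$. We also show that this group is simple. The main tool is a stable homeomorphic measures theorem with parameters: after multiplication by the Hilbert cube, all full measures on a compact connected ANR become homeomorphic, and the homeomorphism can be chosen to depend continuously on the measure.
\end{abstract}
\maketitle

\section{Introduction}

Let $I=[0,1]$, let $Q=I^{\N}$ be the Hilbert cube and let $M$ be a compact connected manifold modelled on $Q$. The group $G=\Homeo(M)$, with the uniform topology, is a central example in infinite-dimensional topology. Chapman \cite{Ch1} showed that it is locally contractible. Ferry \cite{Fe} and Toru\'nczyk \cite{To} proved that it is an absolute neighbourhood retract (ANR), and hence a manifold modelled on the Hilbert space $\ell_2$. The group $\Homeo(Q)$ is contractible \cite{Wo,Re}, so it is homeomorphic to $\ell_2$. Sakai and Wong \cite{SW} recognized the subgroups of piecewise linear and of Lipschitz homeomorphisms as infinite-dimensional manifolds; see \cite{We} for the general circle of problems. No such property passes automatically to closed subgroups, since every Polish group embeds in $\Homeo(Q)$ \cite{Us}.

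In this paper a \emph{measure} is a Borel probability measure, unless stated otherwise, and it is \emph{full} if its support is the whole space. We write $\lambda$ for the product Lebesgue measure on any countable power of $I$. Fix a full nonatomic measure $\mu$ on $M$ and put
\[
L=\Homeo(M,\mu)=\{g\in G:g_*\mu=\mu\}.
\]
The homeomorphic measures theorem of Oxtoby and Ulam \cite{OU} was extended to $Q$ by Oxtoby and Prasad \cite{OP} and to $Q$-manifolds by Prasad \cite{Pr}. It shows that, up to conjugacy, $L$ does not depend on $\mu$.

The finite-dimensional analogue of $L$ was studied by Fathi \cite{Fa}. For a compact connected $n$-manifold and a full nonatomic measure vanishing on the boundary, he proved that the group of measure preserving homeomorphisms is locally contractible, and that its inclusion in the whole homeomorphism group is a weak homotopy equivalence. For surfaces, his results imply that it is an $\ell_2$-manifold; see \cite{Be,Ya} for this and for noncompact versions. On the measurable side, Nguyen To Nhu \cite{Ng} showed that the group of measure preserving transformations of $I$ is homeomorphic to $\ell_2$. The question whether the theorem of Ferry and Toru\'nczyk holds for $L$ has, as far as we know, remained open even for $M=Q$. Our main result answers it and also describes the position of $L$ in $G$.

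\begin{theorem}\label{thm:main}
Let $M$ be a compact connected $Q$-manifold, let $\mu$ be a full nonatomic measure on $M$, and let $G=\Homeo(M)$ and $L=\Homeo(M,\mu)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{main1} $L$ is an ANR and an $\ell_2$-manifold.
\item\label{main2} The inclusion $L\to G$ is a homotopy equivalence, and $L$ is homeomorphic to $G$.
\item\label{main3} There is a homeomorphism $L\times\ell_2\to G$ which sends $(g,0)$ to $g$ for all $g\in L$. In particular, $L$ is a strong deformation retract of $G$.
\item\label{main4} $\Homeo(Q,\lambda)$ is homeomorphic to $\ell_2$.
\end{enumerate}
\end{theorem}

Following Fathi, one would like to push $h\in G$ into $L$ by composing it with a homeomorphism which carries $h_*\mu$ to $\mu$ and depends continuously on $h_*\mu$. In finite dimensions he constructed such a correction for the measures which have the same null sets as $\mu$. However, $h_*\mu$ can be any full nonatomic measure. Our second result says that one additional factor $Q$ makes every restriction on null sets unnecessary. For a compact space $X$, let $\cM(X)$ be the set of all full measures on $X$ with the weak topology. Atoms are allowed.

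\begin{theorem}\label{thm:stable}
Let $X$ be a compact connected ANR and let $\mu\in\cM(X)$. There is a continuous map $\nu\mapsto\Psi_\nu$ from $\cM(X)$ to $\Homeo(X\times Q)$ such that
\[
\Psi_\mu=\id\qquad\text{and}\qquad(\Psi_\nu)_*(\nu\times\lambda)=\mu\times\lambda\quad\text{for all }\nu\in\cM(X).
\]
\end{theorem}

The proof treats the additional coordinates as random noise. We use the noise to replace a point of a cube by a sequence of blurred observations of it. The whole sequence determines both the point and the noise, but any finite part of it has a continuous positive density, whatever the distribution of the point was. Such a measure is carried to $\lambda$ by a canonical homeomorphism which is monotone in one coordinate at a time.

Fathi also proved that, in dimensions $n\ge3$, the kernel of the mass flow homomorphism is simple. Our third result is the counterpart for the Hilbert cube.

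\begin{theorem}\label{thm:simple}
The group $\Homeo(Q,\lambda)$ is simple as an abstract group.
\end{theorem}

Section \ref{sec:prelim} lists the results we quote and recalls monotone rearrangement. We prove Theorem \ref{thm:stable} for cubes in Section \ref{sec:cubes} and in general in Section \ref{sec:stable}. Theorem \ref{thm:main} is deduced from it in Section \ref{sec:main}. Section \ref{sec:simple} is devoted to Theorem \ref{thm:simple}, and Section \ref{sec:remarks} to remarks and a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Families of homeomorphisms}
All spaces are separable and metrizable. For compact $X$ and $Y$, the set $\Homeo(X,Y)$ of homeomorphisms of $X$ onto $Y$ carries the uniform topology. Composition and inversion are continuous, and a family $(h_t)$ in $\Homeo(X,Y)$ is continuous if and only if $(t,x)\mapsto h_t(x)$ is continuous. Hence, if $B$ is compact and $(h_{t,b})$ is continuous in $(t,b)$, then the homeomorphisms $(b,x)\mapsto(b,h_{t,b}(x))$ of $B\times X$ onto $B\times Y$ depend continuously on $t$.

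We identify countably infinite powers of $I$ with $Q$ by enumerating their coordinates. This preserves $\lambda$. We also use the following consequence of uniform continuity.

\begin{lemma}\label{lem:int}
Let $X$ and $Y$ be compact and let $F\colon X\times Y\to\R$ be continuous. Then $\nu\mapsto\int F(x,\cdot)\,d\nu(x)$ is a continuous map from $\cM(X)$ to $C(Y)$ with the supremum norm.
\end{lemma}

\subsection{Infinite-dimensional manifolds}
A closed subset $A$ of an ANR $X$ is a \emph{Z-set} if there is a homotopy $f_t\colon X\to X$ with $f_0=\id$ and $f_t(X)\cap A=\emptyset$ for $t>0$. Closed subsets and finite unions of Z-sets are Z-sets, and so are the compact subsets of $(0,1)^{\N}$ in $Q$. We rely on the following known results.

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T:tri} If $X$ is a compact ANR, then $X\times Q$ is a $Q$-manifold. Every compact $Q$-manifold $M$ is homeomorphic to $M\times Q$, and also to $N\times Q$ for some compact smooth $d$-dimensional submanifold with boundary $N\subseteq\R^d$, $d\ge2$. See \cite{Ch2}; for $N$ one takes a smooth regular neighbourhood of a polyhedron triangulating $M$.
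\item\label{T:Q} Every compact contractible $Q$-manifold is homeomorphic to $Q$, and so is the cone over $Q$. Every homeomorphism between Z-sets of $Q$ extends to a homeomorphism of $Q$. If a Z-set $K\subseteq Q$ is an absolute retract, then $Q\setminus K$ is homeomorphic to $Q\times[0,1)$ \cite{Ch2}.
\item\label{T:meas} Any two full nonatomic measures on a compact connected $Q$-manifold are carried to each other by a homeomorphism \cite{Pr}. A full nonatomic measure $\nu$ on $Q$ is carried to $\lambda$ by a homeomorphism which is the identity on a prescribed Z-set $A$ with $\nu(A)=\lambda(A)=0$ \cite{OP}.
\item\label{T:Ferry} The homeomorphism group of a compact $Q$-manifold is an ANR \cite{Fe,To}.
\item\label{T:Hanner} A space $X$ is an ANR provided that for every open cover $\cU$ of $X$ there are an ANR $Y$, maps $u\colon X\to Y$ and $v\colon Y\to X$, and a homotopy from $\id$ to $vu$ each of whose tracks lies in a member of $\cU$ \cite{Ha}.
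\item\label{T:DT} A Polish group which is an ANR and is not locally compact is an $\ell_2$-manifold \cite{DT}.
\item\label{T:class} A homotopy equivalence between $\ell_2$-manifolds is homotopic to a homeomorphism \cite{HS}. If $f_0$ and $f_1$ are homotopic embeddings of a space onto Z-sets of an $\ell_2$-manifold, then $f_1=Hf_0$ for some homeomorphism $H$ of the manifold \cite{AM}.
\end{enumerate}

\subsection{Monotone rearrangement}
We call a measure $\sigma$ on $Q$ \emph{regular} if its marginal on the first $n$ coordinates has a continuous, strictly positive density $\rho_n^\sigma\colon I^n\to\R$ for every $n$. We give the set of regular measures the topology of uniform convergence of each $\rho_n^\sigma$. The map in the next lemma is the rearrangement of Knothe \cite{Kn} and Rosenblatt \cite{Ro}; for its infinite-dimensional theory see \cite{BKM}.

\begin{lemma}\label{lem:KR}
There is a continuous map $\sigma\mapsto T_\sigma$ from the regular measures to $\Homeo(Q)$ such that $(T_\sigma)_*\sigma=\lambda$.
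\end{lemma}

\begin{proof}
Put
\[
T_\sigma(y)_n=\frac{\int_0^{y_n}\rho_n^\sigma(y_1,\dots,y_{n-1},u)\,du}{\int_0^{1}\rho_n^\sigma(y_1,\dots,y_{n-1},u)\,du}.
\]
This expression is continuous in $(\sigma,y)$. For fixed $y_1,\dots,y_{n-1}$ it is an increasing homeomorphism of $I$ in the variable $y_n$. The equation $T_\sigma(y)=z$ can therefore be solved uniquely, coordinate by coordinate, and $T_\sigma$ is a homeomorphism by compactness. If $y$ has law $\sigma$, then $T_\sigma(y)_n$ is uniformly distributed conditionally on $y_1,\dots,y_{n-1}$, while the earlier coordinates of $T_\sigma(y)$ are functions of $y_1,\dots,y_{n-1}$. So the coordinates of $T_\sigma(y)$ are independent and uniformly distributed.
\end{proof}

\section{Measures on cubes}\label{sec:cubes}

We begin with a single coordinate.

\begin{lemma}\label{lem:theta}
There are a homeomorphism $\theta\colon I\times Q\to Q$ and continuous functions $p_n\colon I\times I^n\to[0,\infty)$, $n\ge1$, with the following properties.
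\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{thA} If $x\in I$ and $s$ has law $\lambda$, then the first $n$ coordinates of $\theta(x,s)$ have the joint density $p_n(x,\cdot)$.
\item\label{thB} For every $y\in I^n$ there is $x\in I$ with $p_n(x,y)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in I$ let $J(y)=I\cap[y-\frac14,y+\frac14]$, so that $x\in J(y)$ if and only if $y\in J(x)$. Let $\alpha_y\colon I\to J(y)$ be the increasing affine bijection. Its slope lies in $[\frac14,\frac12]$, and it depends continuously on $y$. For $x,y\in I$ put
\[
k(x,y)=\frac{(\frac14-|x-y|)_+}{\int_0^1(\frac14-|x-u|)_+\,du},\qquad K(x,y)=\int_0^yk(x,u)\,du .
\]
Both functions are continuous, and $K(x,\cdot)$ maps $J(x)$ homeomorphically onto $I$.

Given $(x,s)\in I\times Q$, put $x_0=x$ and define $y_n\in J(x_{n-1})$ and $x_n\in I$ recursively by
\begin{equation}\label{eq:rec}
K(x_{n-1},y_n)=s_n,\qquad \alpha_{y_n}(x_n)=x_{n-1}.
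\end{equation}
Let $\theta(x,s)=(y_1,y_2,\dots)$.

Conversely, let $y\in Q$ be arbitrary. For $n\ge0$ the intervals $\alpha_{y_{n+1}}\circ\dots\circ\alpha_{y_m}(I)$, $m>n$, decrease with $m$ and have length at most $2^{n-m}$. Their unique common point $x_n(y)$ is a continuous function of $y$, and $(x_n(y))_{n\ge0}$ is the only sequence in $I$ which satisfies the second equation in \eqref{eq:rec} for all $n\ge1$. In particular $y_n\in J(x_{n-1}(y))$. It follows that the continuous map
\[
y\mapsto\bigl(x_0(y),\ \bigl(K(x_{n-1}(y),y_n)\bigr)_{n\ge1}\bigr)
\]
is a two-sided inverse of $\theta$. By compactness, $\theta$ is a homeomorphism.

Put $p_0=1$ and
\[
p_n(x,y_1,\dots,y_n)=
\begin{cases}
k(x,y_1)\,p_{n-1}\bigl(\alpha_{y_1}^{-1}(x),y_2,\dots,y_n\bigr)&\text{if }|x-y_1|\le\frac14,\\
0&\text{if }|x-y_1|\ge\frac14 .
\end{cases}
\]
The two formulas agree when $|x-y_1|=\frac14$, so $p_n$ is continuous by induction.

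\ref{thA} By \eqref{eq:rec}, the coordinate $y_1$ is a function of $s_1$ and has the density $k(x,\cdot)$. Moreover $(y_2,y_3,\dots)=\theta(\alpha_{y_1}^{-1}(x),(s_2,s_3,\dots))$, and $(s_2,s_3,\dots)$ is independent of $y_1$. The claim follows by induction.

\ref{thB} By induction and continuity there is $x'\in(0,1)$ with $p_{n-1}(x',y_2,\dots,y_n)>0$. The point $x=\alpha_{y_1}(x')$ is not an endpoint of $J(y_1)$. Thus $k(x,y_1)>0$ and $p_n(x,y)>0$.
\end{proof}

\begin{proposition}\label{prop:cube}
Let $Y$ be homeomorphic to $Q$ or to $I^d$, $d\ge1$. There is a continuous map $\nu\mapsto\Phi_\nu$ from $\cM(Y)$ to $\Homeo(Y\times Q,Q)$ such that $(\Phi_\nu)_*(\nu\times\lambda)=\lambda$.
\end{proposition}

\begin{proof}
We may assume that $Y=I^A$ for a nonempty countable set $A$, and we replace both copies of $Q$ by $Q^A=I^{A\times\N}$. Define a homeomorphism $\Theta\colon I^A\times Q^A\to Q^A$ by
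\[
\Theta\bigl((x_i)_{i\in A},(s^i)_{i\in A}\bigr)=\bigl(\theta(x_i,s^i)\bigr)_{i\in A},
\]
and let $\sigma_\nu=\Theta_*(\nu\times\lambda)$. Let $A_0\subseteq A$ be finite. By Lemma \ref{lem:theta}\ref{thA}, the marginal of $\sigma_\nu$ on the coordinates in $A_0\times\{1,\dots,n\}$ has the density
\[
(y^i)_{i\in A_0}\mapsto\int\prod_{i\in A_0}p_n(x_i,y^i)\,d\nu(x).
\]
By Lemma \ref{lem:int}, this density is continuous and depends continuously on $\nu$ in the supremum norm. It is strictly positive, because $\nu$ is full and the integrand is positive on a nonempty open set by Lemma \ref{lem:theta}\ref{thB}.

Every finite subset of $A\times\N$ lies in some $A_0\times\{1,\dots,n\}$, and these three properties survive integration over some of the variables. So $\sigma_\nu$ is regular and $\nu\mapsto\sigma_\nu$ is continuous in the topology of regular measures. By Lemma \ref{lem:KR} we can take $\Phi_\nu=T_{\sigma_\nu}\Theta$.
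\end{proof}

\section{Proof of Theorem \ref{thm:stable}}\label{sec:stable}

Let $N\subseteq\R^d$ be a compact connected smooth $d$-dimensional submanifold with boundary. Choose a Riemannian metric on $N$ which is a product on a collar $\partial N\times[0,1]$, where $\partial N=\partial N\times\{0\}$, and let $m$ be the normalized Riemannian volume. Attaching the cylinder $\partial N\times(-\infty,0]$ gives a complete manifold $\widehat N$ with positive injectivity radius. Fix $r\in(0,\frac12)$ such that $2r$ is less than this radius. Using the distance of $\widehat N$, put
\[
E=\{(x,y)\in N\times N:\dist(x,y)\le r\},\qquad E_x=\{y\in N:(x,y)\in E\}.
\]
Let $D$ be the closed unit ball of $\R^d$.

\begin{lemma}\label{lem:disc}
There are homeomorphisms $e_x\colon D\to E_x$, $x\in N$, such that $(x,w)\mapsto(x,e_x(w))$ is a homeomorphism of $N\times D$ onto $E$. The set $\{y\in N:\dist(x,y)<r\}$ is dense in $E_x$.
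\end{lemma}

\begin{proof}
The tangent bundle of $N$ is trivial, so a continuous orthonormal frame identifies each tangent space with $\R^d$. The map $\exp_x$ is a homeomorphism of $C_x=\{v:|v|\le r,\ \exp_xv\in N\}$ onto $E_x$.

Let $t(x)=\dist(x,\partial N)$. If $t(x)\ge r$, then $C_x$ is the whole ball of radius $r$, and we put $c(x)=0$. If $t(x)\le r$, then the metric is a product on the $r$-ball around $x$, and
\[
C_x=\{v:|v|\le r,\ \langle v,n(x)\rangle\ge-t(x)\},
\]
where $n(x)$ is the inward unit vector in the collar direction. In this case put $c(x)=\frac12(r-t(x))n(x)$.

The convex bodies $C_x-c(x)$ contain the ball of radius $r/2$ around the origin and vary continuously in the Hausdorff metric. Hence their radial functions $R(x,u)$, $|u|=1$, are positive and jointly continuous. Define
\[
e_x(w)=\exp_x\bigl(c(x)+R(x,w/|w|)\,w\bigr),\qquad e_x(0)=\exp_xc(x).
\]
This gives a continuous bijection of the compact space $N\times D$ onto $E$. The last assertion holds because $C_x$ is convex and contains $0$.
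\end{proof}

The following lemma is Moser's theorem \cite{Mo} with parameters. We recall the argument because $N$ has a boundary.

\begin{lemma}\label{lem:moser}
To every smooth positive function $\rho$ on $N$ with $\int\rho\,dm=1$ one can assign $W_\rho\in\Homeo(N)$ with $(W_\rho)_*(\rho m)=m$, continuously with respect to the $C^\infty$ topology on $\rho$.
\end{lemma}

\begin{proof}
Let $u$ be the solution of $\Delta u=\rho-1$ with zero normal derivative and zero mean. Put $\rho_t=(1-t)\rho+t$. The vector fields $v_t=\nabla u/\rho_t$, $t\in I$, are tangent to $\partial N$ and satisfy $\partial_t\rho_t+\operatorname{div}(\rho_tv_t)=0$. So the time one map $W_\rho$ of their flow carries $\rho m$ to $m$. The function $u$ depends continuously on $\rho$ in $C^\infty(N)$ by the elliptic estimates for the Neumann problem, and therefore $W_\rho$ depends continuously on $\rho$.
\end{proof}

\begin{proposition}\label{prop:N}
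There is a continuous map $\nu\mapsto\Xi_\nu$ from $\cM(N\times Q)$ to the space $\Homeo(N\times Q\times Q,N\times Q)$ such that $(\Xi_\nu)_*(\nu\times\lambda)=m\times\lambda$.
\end{proposition}

\begin{proof}
Choose a smooth function $\varphi$ which is positive on $(-\infty,r^2)$ and zero elsewhere. For $x,y\in N$ put
\[
\kappa(x,y)=\frac{\varphi(\dist(x,y)^2)}{\int_N\varphi(\dist(x,z)^2)\,dm(z)} .
\]
The function $\kappa$ and all its derivatives in $y$ are continuous on $N\times N$, and $\kappa(x,y)>0$ exactly when $\dist(x,y)<r$. Note that
\begin{equation}\label{eq:zero}
\text{if $F\in C(E\times Q)$, then $F\kappa$, extended by zero, is continuous on $N\times N\times Q$.}
\end{equation}
We obtain $\Xi_\nu$ as a composition of three homeomorphisms.

\smallskip\noindent\emph{Step 1: choosing a random point $y$ near $x$.}
For $x\in N$ let $\beta_x$ be the image under $e_x^{-1}$ of the measure $\kappa(x,\cdot)m$, which is concentrated on $E_x$. By the last part of Lemma \ref{lem:disc} we have $\beta_x\in\cM(D)$, and $x\mapsto\beta_x$ is continuous by \eqref{eq:zero}. Proposition \ref{prop:cube} gives a continuous family of homeomorphisms $\Phi_{\beta_x}^{-1}\colon Q\to D\times Q$ which carry $\lambda$ to $\beta_x\times\lambda$. Define a homeomorphism of $N\times Q\times Q$ onto $E\times Q\times Q$ by
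\[
(x,q,z)\mapsto\bigl((x,e_x(w)),q,z'\bigr),\qquad\text{where }(w,z')=\Phi_{\beta_x}^{-1}(z).
\]
It does not depend on $\nu$. It carries $\nu\times\lambda$ to $\tilde\nu\times\lambda$, where $\tilde\nu$ is the measure $\kappa(x,y)\,dm(y)\,d\nu(x,q)$ on $E\times Q$.

\smallskip\noindent\emph{Step 2: conditioning on $y$.}
The $y$-marginal of $\tilde\nu$ is $\rho_\nu m$, where
\[
\rho_\nu(y)=\int\kappa(x,y)\,d\nu(x,q).
\]
This function is smooth, and it is positive because $\nu$ is full. Lemma \ref{lem:int}, applied to the derivatives of $\kappa$, shows that $\nu\mapsto\rho_\nu$ is continuous into $C^\infty(N)$.

As $E$ is symmetric, $((x,y),q)\mapsto(y,(e_y^{-1}(x),q))$ is a homeomorphism of $E\times Q$ onto $N\times(D\times Q)$. In these coordinates the conditional measure of $\tilde\nu$ given $y$ is the measure $\gamma_{\nu,y}$ on $D\times Q$ defined by
\[
\int f\,d\gamma_{\nu,y}=\frac1{\rho_\nu(y)}\int_{E_y\times Q}f\bigl(e_y^{-1}(x),q\bigr)\,\kappa(x,y)\,d\nu(x,q),\qquad f\in C(D\times Q).
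\]
It is jointly continuous in $(\nu,y)$ by \eqref{eq:zero} and Lemma \ref{lem:int}. It is also full. Indeed, by Lemma \ref{lem:disc}, every nonempty relatively open subset of $E_y\times Q$ contains a nonempty open subset of $N\times Q$ on which $\kappa(\cdot,y)>0$.

Now apply Proposition \ref{prop:cube} to $Y=D\times Q$. The formula
\[
\bigl((x,y),q,z'\bigr)\mapsto\Bigl(y,\ \Phi_{\gamma_{\nu,y}}\bigl((e_y^{-1}(x),q),z'\bigr)\Bigr)
\]
defines a homeomorphism of $E\times Q\times Q$ onto $N\times Q$ which depends continuously on $\nu$. It carries $\tilde\nu\times\lambda$ to $\rho_\nu m\times\lambda$.

\smallskip\noindent\emph{Step 3: removing the density.}
Finally, apply $W_{\rho_\nu}\times\id$ from Lemma \ref{lem:moser}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By \ref{T:tri} there is a homeomorphism $h\colon X\times Q\to N\times Q$ with $N$ as above. For $\nu\in\cM(X)$ put $\nu'=h_*(\nu\times\lambda)\in\cM(N\times Q)$ and
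\[
\Lambda_\nu=\Xi_{\nu'}\circ(h\times\id)\colon X\times Q\times Q\to N\times Q .
\]
This homeomorphism depends continuously on $\nu$ and carries $\nu\times\lambda\times\lambda$ to $m\times\lambda$. Identify $Q\times Q$ with $Q$ and take $\Psi_\nu=\Lambda_\mu^{-1}\Lambda_\nu$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to absorb the additional factor $Q$. For this we use a measure preserving form of the coordinate switching of Wong \cite{Wo} and Renz \cite{Re}.

Give the square $I^2$ polar coordinates $(\varrho,\omega)$, where $\varrho$ is the distance from the centre in the maximum norm and $\omega\in\R/\Z$ is the normalized arc length along the concentric square. The area element is $8\varrho\,d\varrho\,d\omega$. Thus for every continuous function $\psi$ the \emph{twist}
\[
(\varrho,\omega)\mapsto(\varrho,\omega+\psi(\varrho))
\]
is an area preserving homeomorphism. Constant functions $\psi$ join the identity to each rotation of $I^2$ by a multiple of the right angle.

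By \ref{T:tri} and \ref{T:meas}, we may assume throughout this section that $M=M'\times Q$ and $\mu=\mu'\times\lambda$, where $(M',\mu')$ is a copy of $(M,\mu)$. Fix a metric $d$ on $M$, denote the induced uniform metrics by $d$ as well, and let $\pi\colon M\times Q\to M$ be the projection.

\begin{lemma}\label{lem:j}
There is a continuous family $j_t\in\Homeo(M\times Q,M)$, $0<t\le1$, such that $(j_t)_*(\mu\times\lambda)=\mu$ and $d(j_t,\pi)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
It is enough to treat $(M,\mu)=(Q,\lambda)$ and then multiply by the identity of $M'$. Write the points of $Q\times Q$ as $(x,z)$. Call a homeomorphism $Q\times Q\to Q$ \emph{elementary} if it enumerates the coordinates of $(x,z)$ and replaces some of them, say $w$, by $1-w$. We construct a path of measure preserving homeomorphisms $k_\tau$, $\tau\ge0$, such that every $k_n$ is elementary and $k_\tau(x,z)$ begins with $x_1,\dots,x_n$ whenever $\tau\ge n$.

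Let $k_0$ be any elementary homeomorphism, and suppose that $k_n$ is given. For some $i>n$, the $i$-th coordinate of $k_n(x,z)$ is $x_{n+1}$ or $1-x_{n+1}$. Consider the square formed by the coordinates number $n+1$ and $\max\{i,n+2\}$. A suitable rotation of this square by a multiple of the right angle makes coordinate number $n+1$ equal to $x_{n+1}$. Join the identity to this rotation by twists and compose them with $k_n$. This defines $k_\tau$ for $n\le\tau\le n+1$. Finally put $j_t=k_{1/t-1}$.
\end{proof}

For $a\in\Homeo(Q)$ and $h\in G$ put
\[
S^a_t(h)=j_t\,(h\times a)\,j_t^{-1}\quad(0<t\le1),\qquad S^a_0(h)=h .
\]

\begin{lemma}\label{lem:S}
The map $(h,t)\mapsto S_t^a(h)$ is continuous on $G\times I$. For $t>0$ we have $S_t^a(h)\in L$ if and only if $h\in L$ and $a_*\lambda=\lambda$.
\end{lemma}

\begin{proof}
Continuity has to be checked only at the points $(h_0,0)$. Let $\varepsilon_t=d(j_t,\pi)$, let $x\in M$ and write $j_t^{-1}(x)=(y,z)$. Then $d(x,y)\le\varepsilon_t$ and $d(S_t^a(h)(x),h(y))\le\varepsilon_t$. If $\eta$ is the modulus of continuity of $h_0$, we get
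\[
d(S_t^a(h),h_0)\le\varepsilon_t+d(h,h_0)+\eta(\varepsilon_t),
\]
which tends to $0$ as $(h,t)\to(h_0,0)$. The second assertion holds because $j_t$ carries $\mu\times\lambda$ to $\mu$.
\end{proof}

Write $S_t=S_t^{\id}$. Apply Theorem \ref{thm:stable} to $(M,\mu)$ and define
\[
R_t(h)=j_t\,\Psi_{h_*\mu}\,(h\times\id)\,j_t^{-1}\qquad(h\in G,\ 0<t\le1).
\]
The homeomorphism $\Psi_{h_*\mu}(h\times\id)$ preserves $\mu\times\lambda$. So $R$ is a continuous map of $G\times(0,1]$ into $L$. Since $\Psi_\mu=\id$,
\begin{equation}\label{eq:RS}
R_t(h)=S_t(h)\qquad\text{for }h\in L,\ 0<t\le1 .
\end{equation}

Part \ref{main1}. Let $\cU$ be an open cover of $L$. By Lemma \ref{lem:S}, there are open sets $O_i$ covering $L$ and numbers $t_i\in(0,1]$ such that each set $\{S_t(h):h\in O_i,\ t\le t_i\}$ lies in a member of $\cU$. Take a locally finite partition of unity $(\psi_i)$ subordinate to $(O_i)$ and put $\tau=\sum_it_i\psi_i$. For every $h\in L$ there is $i$ with $h\in O_i$ and $0<\tau(h)\le t_i$.

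Define $u\colon L\to G\times(0,1]$ by $u(h)=(h,\tau(h))$. By \eqref{eq:RS}, the maps $h\mapsto S_{s\tau(h)}(h)$, $s\in I$, form a homotopy in $L$ from $\id$ to $R\circ u$, and each track lies in a member of $\cU$. The space $G\times(0,1]$ is an ANR by \ref{T:Ferry}. Hence $L$ is an ANR by \ref{T:Hanner}.

The group $L$ is closed in $G$, so it is Polish. Consider the twists with $\psi(\varrho)=k\varrho$, $k\in\N$, acting on the coordinates number $n$ and $n+1$ of the factor $Q$ of $M=M'\times Q$. They belong to $L$ and are not equicontinuous. If $n$ is large, all of them lie in a prescribed neighbourhood of the identity. Thus neither $L$ nor $G$ is locally compact, and both are $\ell_2$-manifolds by \ref{T:DT}.

Part \ref{main2}. We show that $R_1\colon G\to L$ is a homotopy inverse of the inclusion. By \eqref{eq:RS} and Lemma \ref{lem:S}, the restriction of $R_1$ to $L$ is homotopic in $L$ to the identity. Since $\cM(M)$ is convex, the maps
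\[
h\mapsto j_1\,\Psi_{(1-s)\mu+sh_*\mu}\,(h\times\id)\,j_1^{-1},\qquad s\in I,
\]
form a homotopy in $G$ from $S_1$ to $R_1$. In turn, $S_1$ is homotopic to $S_0=\id$. So the inclusion is a homotopy equivalence, and $L$ is homeomorphic to $G$ by \ref{T:class}.

Part \ref{main3}. Choose $a\in\Homeo(Q)$ with $a_*\lambda\neq\lambda$. The homotopy $S^a_t$ shows that $L$ is a Z-set in $G$. Also $L\times\{0\}$ is a Z-set in the $\ell_2$-manifold $L\times\ell_2$, because a point is a Z-set in $\ell_2$. By \ref{main2} and \ref{T:class}, the map $(g,v)\mapsto g$ from $L\times\ell_2$ to $G$ is homotopic to a homeomorphism $F$. Then $F(\cdot,0)$ and the inclusion are homotopic embeddings of $L$ onto Z-sets of $G$. By \ref{T:class} there is a homeomorphism $H$ of $G$ with $HF(g,0)=g$ for all $g\in L$, and $HF$ is the required map.

Part \ref{main4}. This follows from \ref{main2}, since $\Homeo(Q)$ is a contractible \cite{Re} $\ell_2$-manifold and so is homeomorphic to $\ell_2$ by \ref{T:class}. \qed

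\section{Simplicity}\label{sec:simple}

In this section $L=\Homeo(Q,\lambda)$. For an open set $U\subseteq Q$, let $L_U$ be the group of all $h\in L$ with $\supp h\subseteq U$, where $\supp h$ is the closure of the set of points moved by $h$. We follow the scheme of Fathi \cite{Fa}, which consists in reducing the measure of the support and then iterating infinitely often. The reduction is done here by means of Z-sets of positive measure.

\subsection{Cells}

\begin{lemma}\label{lem:ext}
Let $X$ and $Y$ be copies of $Q$ with full nonatomic finite measures of the same total mass. Every homeomorphism between null Z-sets of $X$ and $Y$ extends to a measure preserving homeomorphism of $X$ onto $Y$.
\end{lemma}

\begin{proof}
Normalize the measures and identify $Y$ with $(Q,\lambda)$ by \ref{T:meas}. Extend the given homeomorphism by \ref{T:Q}, and then correct the measure by the second part of \ref{T:meas}.
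\end{proof}

A closed set $B\subseteq Q$ is a \emph{cell} if its frontier $\partial B$ is null and there is an open embedding $c\colon Q\times(-1,1)\to Q$ with $c(Q\times\{0\})=\partial B$ and $c^{-1}(B)=Q\times(-1,0]$. Then $B^*=Q\setminus\Int B$ is a cell as well.

If $B_1,\dots,B_k$ are disjoint cells, then $Y=Q\setminus\bigcup_i\Int B_i$ is a compact $Q$-manifold. It is a retract of $Q$, since each $B_i$ retracts onto the absolute retract $\partial B_i$. By \ref{T:Q}, $Y$ is a copy of $Q$. The set $\bigcup_i\partial B_i$ is collared in $Y$, so it is a null Z-set, and $\lambda$ is full on $Y$. Thus Lemma \ref{lem:ext} applies to such sets $Y$, and in particular to cells.

An \emph{open cell} is an open subset of $Q$ homeomorphic to $Q\times[0,1)$. In an open cell, the set corresponding to $Q\times[0,t]$ is a cell for all but countably many $t$. So every compact subset of an open cell $U$ lies in the interior of a cell contained in $U$.

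\begin{lemma}\label{lem:move}
Let $V$ be an open cell or $V=Q$, and let $U,U'\subseteq V$ be open cells with $\lambda(U)\le\lambda(U')$. For every $f\in L_U$ there is $a\in L_V$ with $afa^{-1}\in L_{U'}$.
\end{lemma}

\begin{proof}
Choose a cell $B$ with $\supp f\subseteq B\subseteq U$. Since $\lambda(B)<\lambda(U')$, there is a cell $B''\subseteq U'$ with $b=\lambda(B'')>\lambda(B)$. By Lemma \ref{lem:ext}, the pair $(B'',\partial B'')$ is homeomorphic to $([0,b]\times Q,\{b\}\times Q)$ by a measure preserving map. Hence $B''$ contains a cell $B'$ with $\lambda(B')=\lambda(B)$.

If $V\ne Q$, choose a cell $C\subseteq V$ with $B\cup B'\subseteq\Int C$. If $V=Q$, let $C=Q$. By Lemma \ref{lem:ext} there is a measure preserving homeomorphism $B\to B'$ which maps $\partial B$ onto $\partial B'$. By the same lemma it extends over $C\setminus\Int B$ to a measure preserving homeomorphism of $C$ which is the identity on $\partial C$. Extend it by the identity to obtain $a$.
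\end{proof}

\begin{lemma}\label{lem:reduce}
Let $U$ be an open cell and let $h\in L_U$. There are open cells $U',U''\subseteq U$ of measure at most $\frac34\lambda(U)$ such that $h\in L_{U'}L_{U''}$.
\end{lemma}

\begin{proof}
Choose a cell $B\subseteq U$ with $\supp h\subseteq\Int B$, and put $b=\lambda(B)$.

We claim that if $A$ is a Z-set of $B$ with $\lambda(A)\le b/2$ and $w\in A$, then $B$ contains an arc $\gamma$ with endpoint $w$ such that $\gamma$ is a Z-set, $\gamma\cap A=\{w\}$ and $\lambda(\gamma)=b/4$. To see this, identify $B$ with $(Q,b\lambda)$. The points with irrational coordinates form a zero-dimensional set of full measure whose compact subsets are Z-sets. So there is a zero-dimensional Z-set $C\subseteq B\setminus A$ of measure greater than $b/4$. Attach $[0,1]$ to $A$ by identifying $0$ with $w$, and regard $C$ as a subset of $(0,1]$. Embed the resulting compact space in $B$ as a Z-set, and use \ref{T:Q} to move the copy of $A\cup C$ back to its original position. The image of $[0,1]$ then contains $C$, and a suitable initial subarc proves the claim.

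Apply the claim to $A=\partial B$ to get an arc $\gamma$. Apply it again to $A=\partial B\cup\gamma\cup h(\gamma)$ and a point of $\partial B\setminus\gamma$ to get an arc $\gamma'$. Since $h$ fixes $\partial B$ pointwise, $\gamma'$ is disjoint from $\gamma\cup h(\gamma)$. The sets $\partial B\cup\gamma'$, $\partial B\cup\gamma$ and $\partial B\cup\gamma\cup\gamma'$ are absolute retracts and Z-sets in $B$. So, by \ref{T:Q}, the sets
\[
U'=\Int B\setminus\gamma',\qquad U''=\Int B\setminus\gamma,\qquad U'\cap U''
\]
are open cells. The first two have measure $\frac34b$.

Let $\phi$ be equal to $h$ near $B^*\cup\gamma$ and to the identity near $B^*\cup\gamma'$. This is consistent, because the two sets intersect in $B^*$ and $h$ is the identity near $B^*$. The map $\phi$ is a local homeomorphism, and it is injective on the compact set $B^*\cup\gamma\cup\gamma'$. Hence it is a measure preserving open embedding on some open neighbourhood $O$ of this set.

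Choose a cell $B_0\subseteq U'\cap U''$ with $B_0^*\subseteq O$. Then $\phi(B_0^*)$ is a cell, and its complementary cell has measure $\lambda(B_0)$. By Lemma \ref{lem:ext}, the restriction of $\phi$ to $B_0^*$ extends to some $f\in L$. As $B_0^*$ is a neighbourhood of $B^*\cup\gamma\cup\gamma'$, we have $f\in L_{U'}$ and $f^{-1}h\in L_{U''}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:simple}}
Collapse the face $\{0\}\times I\times Q$ of $I\times I\times Q$ to a point $p$. The quotient is a cone over $Q$, and the image of $\lambda$ is full and nonatomic. By \ref{T:Q} and \ref{T:meas} we may identify it with $(Q,\lambda)$. For $n\ge1$ put $c_n=(3/4)^n$ and
\[
U_n=(c_{n+1},c_n)\times[0,\tfrac12)\times Q,\qquad V_n=(c_{n+2},c_n)\times[0,\tfrac12)\times Q .
\]
These sets are open cells, because $(0,1)\times[0,1)$ is homeomorphic to $I\times[0,1)$. The sets $U_n$ are disjoint, $\lambda(U_{n+1})=\frac34\lambda(U_n)$ and $U_n\cup U_{n+1}\subseteq V_n$. The sets $V_n$ converge to $p$, and those with indices of the same parity are disjoint.

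Let $H$ be a nontrivial normal subgroup of $L$. We write $[a,b]=aba^{-1}b^{-1}$ and show that $H=L$ in three steps.

\smallskip\noindent\emph{Step 1: $H$ contains $[L_O,L_O]$ for an open neighbourhood $O$ of $p$.}
This is the usual double commutator argument; compare \cite{Ep}. By Lemma \ref{lem:ext}, $L$ is transitive on $Q$, so some $g\in H$ moves $p$. Choose $O$ with $g(O)\cap O=\emptyset$. For $a,b\in L_O$, the element $ga^{-1}g^{-1}$ commutes with $b$. Therefore $[a,b]=[[a,g],b]\in H$.

\smallskip\noindent\emph{Step 2: $H$ contains $L_{U_k}$ for some $k$.}
Take $k$ such that the closure of $\bigcup_{n\ge k}V_n$ lies in $O$, and let $h_k\in L_{U_k}$. We construct $h_n\in L_{U_n}$ for $n>k$. Given $h_n$, write $h_n=fg$ as in Lemma \ref{lem:reduce}. By Lemma \ref{lem:move} there are $a,b\in L_{V_n}$ such that $afa^{-1}$ and $bgb^{-1}$ belong to $L_{U_{n+1}}$. Put $h_{n+1}=afa^{-1}bgb^{-1}$. Then
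\[
h_nh_{n+1}^{-1}=[fgf^{-1},fbf^{-1}]\,[f,a]
\]
is a product of two commutators in $L_{V_n}$.

Elements of $L$ with disjoint supports converging to $p$ have a well defined infinite product in $L$. Let $P_0$ and $P_1$ be the products of the elements $h_nh_{n+1}^{-1}$, $n\ge k$, over even and over odd $n$, respectively. Forming the corresponding infinite products of the entries of the commutators, we see that each of $P_0$ and $P_1$ is a product of two commutators in $L_O$. On each $U_n$ with $n>k$ the maps $P_0$ and $P_1$ are mutually inverse. Hence $h_k=P_0P_1$, and $h_k\in H$ by Step 1.

\smallskip\noindent\emph{Step 3: $H=L$.}
Let $U$ be any open cell. By repeated use of Lemma \ref{lem:reduce}, every element of $L_U$ is a product of elements supported in open cells of measure at most $\lambda(U_k)$. By Lemma \ref{lem:move} and Step 2, we get $L_U\subseteq H$.

Now return to the standard coordinates of $Q$, and consider the cells $B_0=\{x:x_1\le\frac14\}$ and $B_1=\{x:x_1\ge\frac34\}$. If $h\in L$ is close to the identity, then $h(B_0)\cap B_1=\emptyset$. Lemma \ref{lem:ext} then gives $f\in L$ which equals $h$ on $B_0$ and the identity on $B_1$. The elements $f$ and $f^{-1}h$ are supported in the open cells $\{x:x_1<1\}$ and $\{x:x_1>0\}$, respectively, so $h\in H$. Thus $H$ is an open subgroup. Since $L$ is connected by Theorem \ref{thm:main}\ref{main4}, we conclude that $H=L$. \qed

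\section{Further remarks and a question}\label{sec:remarks}

\subsection{The hypotheses}

\begin{remark}
Theorem \ref{thm:main}\ref{main1} remains true for a disconnected compact $Q$-manifold. Indeed, the elements of $L$ which preserve each of the finitely many components form an open subgroup, and this subgroup is a product of $\ell_2$-manifolds. On the other hand, \ref{main2} fails if $M$ consists of two copies of $Q$ of different measure: then $L$ is connected and $G$ is not.
\end{remark}

\begin{remark}
Although Theorem \ref{thm:stable} allows atoms, Theorem \ref{thm:main} does not. If $\mu$ has a dense set of atoms of pairwise different masses, then $L$ is trivial.
\end{remark}

\subsection{A question}
The proof of Lemma \ref{lem:reduce} takes place inside a single cell. To extend Theorem \ref{thm:simple} to other $Q$-manifolds, one has to determine which measure preserving homeomorphisms are products of homeomorphisms supported in cells. Fathi's finite-dimensional results suggest the following.

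\begin{question}
Let $M$ be a compact connected $Q$-manifold with a full nonatomic measure $\mu$, and let $L_0$ be the identity component of $\Homeo(M,\mu)$. Is the commutator subgroup of $L_0$ simple? Is it equal to $L_0$ when $H_1(M;\R)=0$?
\end{question}

\end{document}
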